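\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ls}{\lesssim}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title[Persistent non-compactness of the Einstein-Lichnerowicz equation]{Persistent non-compactness and conformal initial data sets of unbounded volume in dimensions $n\ge 6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every closed Riemannian manifold of positive Yamabe type and of dimension $n\ge6$, we find a non-empty open set of smooth physical data for which the Einstein-Lichnerowicz equation has positive solutions of arbitrarily large volume. Non-compactness therefore cannot be removed by perturbing the data, and it occurs for real-analytic data. The range of dimensions is optimal.
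\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge6$ and let $\triangle_g=-\mathrm{div}_g\nabla$. This paper concerns the set of positive solutions of the Einstein-Lichnerowicz equation
\begin{equation}\label{EL}
\triangle_g u+hu=fu^{2^*-1}+\frac{a}{u^{2^*+1}},\qquad 2^*=\frac{2n}{n-2}.
\end{equation}
All metrics and coefficients are smooth, $a\ge0$, and we are always in the \emph{focusing case} $f>0$. Equation \eqref{EL} is the Hamiltonian constraint of General Relativity in the conformal method, see Bartnik-Isenberg \cite{BI}. For a scalar field $\psi$ with potential $V$ and a constant mean curvature $\tau$, one has
\begin{equation}\label{phys}
h=c_n\big(S_g-|\nabla\psi|_g^2\big),\qquad f=c_n\Big(2V(\psi)-\frac{n-1}{n}\tau^2\Big),
\end{equation}
where $c_n=\frac{n-2}{4(n-1)}$ and $S_g$ is the scalar curvature. When \eqref{EL} is studied alone one takes $a=\pi^2$, where $\pi$ is the (normalized) time derivative of the field. The full constraint system corresponds to
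\begin{equation}\label{mom}
a=\pi^2+|\sigma+\mathcal L_gT|_g^2,\qquad \mathrm{div}_g\,\mathcal L_gT=\pi\,d\psi,
\end{equation}
where $\sigma$ is a transverse traceless tensor and $\mathcal L_g$ is the conformal Killing operator. A solution $u$ then gives an initial data set with metric $u^{4/(n-2)}g$ and volume $\int_Mu^{2^*}dv_g$.

\medskip

Existence in the focusing case goes back to Hebey-Pacard-Pollack \cite{HPP}, and multiplicity to Ma-Wei \cite{MW} and Premoselli \cite{P1}. Druet-Hebey \cite{DH} proved that the set of solutions is compact if $3\le n\le5$ and $a\not\equiv0$. When $n\ge6$ the relevant quantity is
\begin{equation}\label{Phi}
\Phi=h-c_nS_g+\frac{(n-2)(n-4)}{8(n-1)}\frac{\triangle_gf}{f}.
\end{equation}
On locally conformally flat manifolds, Premoselli \cite{P2} proved a priori bounds when $\Phi<0$ at all critical points of $f$.

In the other direction, Premoselli-Wei \cite{PW} constructed, for $n\ge7$, physical data of class $C^2$ such that \eqref{EL} with $a=\pi^2$ has a sequence of solutions blowing up with one bubble. Their six-dimensional example does not have the form \eqref{phys}. Premoselli \cite{P3} extended the construction to a fully coupled system, with non-physical coefficients. In these examples the coefficients carry infinitely many bumps, each tuned to produce one solution, and the volume stays bounded. They leave open whether non-compactness occurs for physical data in dimension six, whether it occurs for analytic data, whether the volume is bounded a priori, and whether generic data are compact. We answer these four questions.

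\medskip

We say that \eqref{EL} has \emph{unbounded volume} if it has smooth positive solutions $u_k$ with $\int_Mu_k^{2^*}dv_g\to+\infty$. In particular $\|u_k\|_{L^\infty}\to+\infty$. We say that $(g,V,\psi,\tau,a)$ is \emph{persistently non-compact} if \eqref{EL}--\eqref{phys} has unbounded volume for all $(g',V',\psi',\tau',a')$ in a $C^\infty$-neighborhood of it, with $\tau'\in\RR$ and $a'\ge0$. Our main result is the following.

\begin{theo}\label{Th1}
Let $(M,g)$ be of positive Yamabe type, with $n\ge6$. Let $V$ be a non-constant potential which is positive somewhere. If $n=6$, assume that $V$ has a non-degenerate local maximum with positive value. Then there exist $\tau\in\RR$ and smooth functions $\psi$ and $\pi\not\equiv0$ such that $f>0$, the equation $\mathrm{div}_g\mathcal L_gT=\pi\,d\psi$ has a solution, and $(g,V,\psi,\tau,a)$ is persistently non-compact both for $a=\pi^2$ and for $a=\pi^2+|\mathcal L_gT|_g^2$.
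\end{theo}

The condition $n\ge6$ is necessary by \cite{DH}. Positive Yamabe type is necessary for \eqref{EL}--\eqref{phys} to have any positive solution. If persistence is not required, the extra assumption in dimension six can be dropped:

\begin{corol}\label{Cor}
Let $(M,g)$ be of positive Yamabe type, with $n\ge6$, and let $V$ be non-constant and positive somewhere. There exist $\tau\in\RR$ and smooth functions $\psi,\pi$, real-analytic if $(M,g)$ is, for which the system \eqref{EL}--\eqref{mom} with $\sigma=0$ produces initial data sets of arbitrarily large volume. Infinitely many of them are thus pairwise non-isometric.
\end{corol}

For $n\ge7$, Theorem \ref{Th1} follows from a converse to the criterion of \cite{P2}, in which all the data except $a$ are prescribed.

\begin{theo}\label{Th2}
Let $n\ge7$ and let $\triangle_g+h$ be coercive. Assume that $\Phi>0$ at some non-degenerate critical point of $f$. Then there is $a>0$ such that \eqref{EL} has unbounded volume for all smooth data close to $(g,h,f,a)$ in $C^\infty\times C^0\times C^2\times C^0$. If $h,f$ are given by \eqref{phys}, the conclusion of Theorem \ref{Th1} holds for these $V,\psi,\tau$ and a suitable $\pi$.
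\end{theo}

For physical data, $d\psi=0$ at a non-degenerate critical point of $f$, since otherwise $\nabla^2f$ would have rank at most one. Hence $\Phi>0$ at \emph{every} non-degenerate local maximum of $V(\psi)$. For the Klein-Gordon potential, any Morse function $\psi$ provides such a point.

One may also prescribe $a$. Non-compactness is then typical near a constant scalar field. A positive solution of \eqref{EL} is called \emph{strictly stable} if the linearized operator at this solution is coercive.

\begin{theo}\label{Th3}
Let $n\ge7$ and $V'(\psi_*)\ne0$. Assume that for $\psi\equiv\psi_*$ and $a=a_*$, equation \eqref{EL}--\eqref{phys} is focusing and has a strictly stable solution. Then, for each $\vp$ in an open and dense subset of $C^\infty(M)$, there is $\ve_0>0$ such that \eqref{EL}--\eqref{phys} has unbounded volume whenever $\psi=\psi_*+\ve\vp$, $0<\ve<\ve_0$ and $\|a-a_*\|_{C^0}<\ve_0$.
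\end{theo}

The solutions in Theorems \ref{Th2} and \ref{Th3} are towers of arbitrarily many bubbles at one point. This mechanism requires $n\ge7$. In dimension six we place the bubbles along a closed curve.

\begin{theo}\label{Th4}
Let $n=6$ and let $u_0$ be a strictly stable solution of \eqref{EL}. Let $\Sigma$ be a closed connected submanifold of critical points of $f$, with $\nabla^2f$ negative definite on its normal bundle. Assume that
\[\Theta:=\Phi-2fu_0>0\quad\text{on }\Sigma,\]
and that $(\Sigma,\Theta g)$ has an embedded closed geodesic $\Gamma$ without non-zero periodic normal Jacobi fields. (The last condition is automatic if $\Sigma$ is a curve.) Then for every large $k$ there is a solution with $k$ bubbles concentrating along $\Gamma$, and \eqref{EL} has unbounded volume.
\end{theo}

A general perturbation of $f$ destroys $\Sigma$, but a perturbation of the physical data need not. If $\psi$ crosses a local maximum of $V$ transversally, then $V(\psi)$ has a hypersurface of maxima, and so do all nearby data. This is the source of persistence in dimension six. We make no claim of persistence in this dimension for other potentials.

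\medskip

The proofs use a Lyapunov-Schmidt reduction. As in \cite{PW}, bubbles in conformal normal coordinates are glued onto a strictly stable solution. Towers of any fixed height were built for perturbations of the Yamabe equation by Morabito-Pistoia-Vaira \cite{MPV} and Premoselli \cite{P4}, with the same law for consecutive scales as ours. Here the estimates must be uniform in the height, since the equation is fixed. For the prescribed scalar curvature equation, solutions of unbounded energy were found under symmetry by Chen-Lin \cite{CL} and Wei-Yan \cite{WY}. From \cite{WY} we take the use of the number of bubbles as a parameter, and from \cite{DFM,WY} the use of weighted sup norms. Our treatment of a non-symmetric ring of bubbles is in the spirit of del Pino-Wei-Yao \cite{DWY} for the subcritical Schr\"odinger equation. See also Gong-Li \cite{GL} and Yang-Zhang \cite{YZ} for unbounded energy in the Yamabe and Lin-Ni problems.

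Section \ref{setting} sets the problem. Section \ref{reduction} performs the reduction for both configurations. Sections \ref{expansion} and \ref{error} compute the reduced equations for towers, and Section \ref{conclusion} concludes when $n\ge7$. Section \ref{six} treats dimension six and proves Corollary \ref{Cor}.

\section{Setting of the problem}\label{setting}

We let $\gamma=\frac{n-2}2$, $p=2^*-1\in(1,2]$ and $q=2^*+1$, so that $\gamma p=\gamma+2$ and $\gamma(p+q)=2n$. We write $F(u)=fu^p+au^{-q}$, and primes on $F$ are derivatives in $u$. A solution $u_0$ is strictly stable if
\[L_0=\triangle_g+h-F'(u_0)\]
is coercive. By the implicit function theorem, such solutions persist under perturbations of the data.

We write $A\ls B$ for $A\le CB$, and $A\asymp B$ for $A\ls B\ls A$. Integrals on $M$ are taken for $dv_g$. The Green's function of a coercive operator $\triangle_g+h$ is comparable to $d_g^{2-n}$. For $2<s<n$ and $0<\delta\le1$,
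\begin{equation}\label{conv}
\int_Md_g(x,\cdot)^{2-n}\big(\delta+d_g(\xi,\cdot)\big)^{-s}\asymp\big(\delta+d_g(\xi,x)\big)^{2-s}.
\end{equation}

\begin{lemme}\label{base}
Let $\triangle_g+h$ be coercive and $a\not\equiv0$. Below any positive supersolution of \eqref{EL} there is a smooth positive solution. If $a$ is replaced by $\varsigma^{q+1}a$ with $\varsigma>0$ small, there is a strictly stable solution, and it tends to $0$ in $C^\infty(M)$ as $\varsigma\to0$.
\end{lemme}

\begin{proof}
Let $v,w>0$ solve $(\triangle_g+h)v=a$ and $(\triangle_g+h)w=1$. For all small $c>0$, $cv$ is a subsolution, which gives the first statement. For the coefficient $\varsigma^{q+1}a$, the function $c\varsigma v$ is a subsolution and $\varsigma w/c$ is a larger supersolution, if first $c$ and then $\varsigma$ are small. A solution $u_0$ between them satisfies $F'(u_0)\le C\varsigma^{p-1}$, and elliptic estimates bound $u_0/\varsigma$ in $C^\infty(M)$.
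\end{proof}

Once a strictly stable solution $u_0$ is chosen, we redefine $F$ below it:
\[F(u)=F(u_0)+F'(u_0)(u-u_0)\qquad\text{for }u\le u_0.\]

\begin{lemme}\label{trunc}
With this definition, any $u\in W^{2,n}(M)$ such that $\triangle_gu+hu=F(u)$ is a smooth solution of \eqref{EL}, and $u\ge u_0$. If $f\ls1$ and $a\ls u_0^{p+q}$, then for all real $u,v,\phi$ and all $W\ge u_0$,
\begin{equation}\label{holder}
|F'(u)-F'(v)|\ls|u-v|^{p-1},\qquad|F(W+\phi)-F(W)-F'(W)\phi|\ls W^{p-2}\phi^2.
\end{equation}
\end{lemme}

\begin{proof}
The function $F$ is convex, so $L_0(u-u_0)\ge0$, and the maximum principle gives $u\ge u_0$. Next, $F''=0$ below $u_0$ and $0\le F''(u)\ls u^{p-2}$ above $u_0$. This gives the first inequality, and the second one when $|\phi|\le W/2$. When $|\phi|\ge W/2$, use the first one and $|\phi|^p\ls W^{p-2}\phi^2$.
\end{proof}

On $\RR^n$, let
\[U(y)=\Big(1+\frac{|y|^2}{n(n-2)}\Big)^{-\gamma},\qquad U_0=\gamma U+y\cdot\nabla U,\qquad U_i=\partial_iU\quad(1\le i\le n).\]
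Then $\triangle U=U^p$. By Bianchi-Egnell \cite{BE}, $U_0,\dots,U_n$ span the solutions of $\triangle\phi=pU^{p-1}\phi$ in $\dot H^1(\RR^n)$. Integration by parts and Beta integrals give
\begin{equation}\label{mts}
\int|y|^lU^{b-1}U_0=\Big(\gamma-\frac{n+l}b\Big)\int|y|^lU^b,\qquad\int|y|^2U^{2^*}=\frac{n^2(n-4)}{4(n-1)}\int U^2.
\end{equation}

By Lee-Parker \cite{LP}, there are metrics $g_\xi=\Lambda_\xi^{p-1}g$, depending smoothly on $\xi\in M$, such that $\Lambda_\xi(\xi)=1$, $\nabla\Lambda_\xi(\xi)=0$, and in $g_\xi$-normal coordinates $y$ at $\xi$,
\begin{equation}\label{cnc}
dv_{g_\xi}=\big(1+O(|y|^{2n})\big)dy,\qquad S_{g_\xi}=O(|y|^2),\qquad\triangle_{g_\xi}S_{g_\xi}(\xi)=\tfrac16|\mathrm{Weyl}_g(\xi)|^2.
\end{equation}
These coordinates are taken with respect to a smooth local orthonormal frame. Let $\chi$ be a fixed radial cut-off with small support, equal to $1$ near $0$. Given scales $\delta_j>0$ and points $\xi_j$, $1\le j\le k$, we define in the coordinates at $\xi_j$
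\[B_j=\Lambda_{\xi_j}\chi(y)\,\delta_j^{-\gamma}U(y/\delta_j),\qquad Z_{j,i}=\Lambda_{\xi_j}\chi(y)\,\delta_j^{-\gamma}U_i(y/\delta_j)\quad(0\le i\le n).\]
We also let
\[\rho_j=\delta_j+d_g(\xi_j,\cdot),\qquad\theta_j=\theta_{j,0}=\delta_j^\gamma\rho_j^{-2\gamma},\qquad\theta_{j,i}=\delta_j\rho_j^{-1}\theta_j\quad(1\le i\le n).\]
Then $|Z_{j,i}|\ls B_j\ls\theta_j$ and $|Z_{j,i}|\ls\theta_{j,i}$. Conformal covariance and \eqref{cnc} give
\begin{equation}\label{eqB}
\begin{aligned}
(\triangle_g+c_nS_g)B_j&=B_j^p+c_n\Lambda_{\xi_j}^{p-1}S_{g_{\xi_j}}B_j+O(\delta_j^\gamma),\\
(\triangle_g+c_nS_g)Z_{j,i}&=pB_j^{p-1}Z_{j,i}+O(\theta_{j,i}).
\end{aligned}
\end{equation}
The first line uses that $U$ is radial. The second uses $\triangle_{g_\xi}=\triangle+O(|y|^2)\partial^2+O(|y|)\partial$.

\section{The finite-dimensional reduction}\label{reduction}

Our approximate solution is $W=u_0+\sum_{j=1}^kB_j$. We let
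\[L=\triangle_g+h-F'(W),\qquad N(\phi)=F(W+\phi)-F(W)-F'(W)\phi.\]
The error is $R=(\triangle_g+h)W-F(W)=\sum_jE_j-I$, where
\[E_j=(\triangle_g+h)B_j-fB_j^p,\qquad I=F(W)-F(u_0)-f\sum_{j=1}^kB_j^p.\]
We now describe the two configurations. Each comes with weights $\omega,\omega'$ and numbers $\nu_j$, and we set
\[\|\phi\|_*=\sup_M|\phi|/\omega,\qquad\|E\|_{**}=\sup_M|E|/\omega'.\]

\subsection*{Towers}
Let $n\ge7$. We consider a \emph{sequence} of data $(g,h,f,a)$, solutions $u_0$, points $\xi_0$ and numbers $\ve,\mu\in(0,1]$, whose index is omitted. We write $r=d_g(\xi_0,\cdot)$ and assume the following.
\begin{itemize}
\item[(T1)] $g\to g_\infty$ in $C^\infty$, $\xi_0\to\xi_\infty$, $f(\xi_0)=1$ and $\nabla f(\xi_0)=0$. Also $\ve^{-1}(h-c_nS_g)\to\bar h$ in $C^0$ and $\ve^{-1}(f-1)\to\bar f$ in $C^2$. The matrix $Q=\nabla^2\bar f(\xi_\infty)$ is invertible, and $\bar\Phi:=\bar h(\xi_\infty)-\frac{(n-2)(n-4)}{8(n-1)}\mathrm{tr}\,Q>0$.
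\item[(T2)] $u_0\asymp(\mu+r)^{-\gamma}$, $a\ls u_0^{p+q}$, and $h-F'(u_0)\ge h_*$ for a fixed $h_*$ such that $\triangle_{g_\infty}+h_*$ is coercive.
\item[(T3)] One of the following holds:
\begin{itemize}
\item[(A)] $\ve=1$ and $\mu\to0$;
\item[(B)] $\mu=1$, $\ve\to0$, and $g$ is fixed and conformally flat near $\xi_\infty$;
\item[(C)] $\mu=1$, $\ve\to0$, and $\mathrm{Weyl}_{g_\infty}(\xi_\infty)\ne0$.
\end{itemize}
\end{itemize}
In case (B) we choose $\Lambda_\xi$, with $\Lambda_\xi(\xi)=1$, so that $g_\xi$ is flat on the support of the bubbles. Both remainders in \eqref{eqB} are then $O(\delta_j^\gamma)$. The condition $\nabla\Lambda_\xi(\xi)=0$ is not used for towers. We let $\iota=0$ in case (B) and $\iota=1$ otherwise, and
\[t_*=\frac{\bar\Phi\int U^2}{\gamma\int U^p},\qquad\kappa=\frac{c_n\int|y|^2U^2}{6n\gamma\int U^p}\,|\mathrm{Weyl}_{g_\infty}(\xi_\infty)|^2.\]

Let $k\ge1$ be arbitrary. For $t_j\in[t_*/2,2t_*]$ and $z_j\in\RR^n$ with $|z_j|\le1$, define $\delta_j$ and $\xi_j$ by
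\begin{equation}\label{scales}
u_0(\xi_0)\delta_1^\gamma+\kappa\delta_1^4=t_1e_1,\qquad\Big(\frac{\delta_j}{\delta_{j-1}}\Big)^\gamma=t_je_j\quad(j\ge2),\qquad\xi_j=\exp^g_{\xi_0}(\delta_jz_j),
\end{equation}
where $e_j=\ve\delta_j^2$. Since $\gamma>2$, this determines the $\delta_j$ as smooth functions of the $t_j$. \emph{All constants and all $o(1)$ terms below are uniform in $k$, in $j$ and in the parameters.}

Put $\delta_0=\mu$, $\rho_0=\mu+r$, $\theta_0=\rho_0^{-\gamma}$ and $B_0=u_0$. Then $\rho_j\asymp\delta_j+r$, and \eqref{scales} gives, for $j\ge1$,
\begin{equation}\label{sc2}
\frac{\delta_j}{\delta_{j-1}}=o(1),\qquad\delta_j^\gamma\le\Big(\frac{\delta_j}{\delta_{j-1}}\Big)^\gamma\ls e_j,\qquad\iota\delta_j^2\ls\ve.
\end{equation}
Moreover $(\delta_j/\delta_{j-1})^\gamma\asymp e_j$, except possibly for $j=1$ in case (C). By the first relation in \eqref{sc2}, a sum of powers of the scales is dominated by its largest term. Direct integration gives, for $j\ge1$,
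\begin{equation}\label{ints}
\begin{aligned}
\int_M\theta_j\rho_l^{-s}&\ls\delta_j^\gamma(\delta_j+\delta_l)^{2-s}&&(2<s<n),\\
\int_M\big(\theta_j^p\theta_l+\theta_l^p\theta_j\big)&\ls(\delta_j/\delta_l)^\gamma&&(0\le l<j).
\end{aligned}
\end{equation}
A single power weight controls the whole tower:
\[\beta=\frac\gamma{\gamma-1},\qquad\omega=\ve^{\beta/2}\rho_k^{\beta-\gamma},\qquad\omega'=\rho_k^{-2}\omega,\qquad\nu_j=e_j^{\beta/2}.\]
Since $n\ge7$, we have $1<\beta<p<2<\gamma$.

\subsection*{Chains}
Let $n=6$. The equation and the strictly stable solution $u_0$ are fixed, and $k\to+\infty$. With $|\cdot|_k$ the distance to $k\mathbb Z$, we assume that
\begin{equation}\label{chain}
\delta_j\asymp k^{-2},\qquad d_g(\xi_j,\xi_l)\asymp|j-l|_k/k,\qquad|f-1|\ls\rho_j^2.
\end{equation}
We take
\[\omega=\sum_j\delta_j^2\rho_j^{-2},\qquad\omega'=\sum_j\theta_j,\qquad\nu_j=\delta_j^2.\]
At a point whose nearest center is $\xi_j$, we have $\rho_l\gtrsim|j-l|_k/k$. Hence at this point
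\begin{equation}\label{near}
\sum_{l\ne j}\theta_l\ls1,\qquad\omega\ls\delta_j^2\rho_j^{-2}+k^{-2}\ls1.
\end{equation}

\begin{lemme}\label{lemR}
For towers, $\|R\|_{**}=o(1)$ and $\omega^p\ls\omega'$. For chains, $\|R\|_{**}\ls1$ and $\omega^p\ls k^{-3}\omega'$.
\end{lemme}

\begin{proof}
\emph{Towers.} We have $\rho_k^2\omega^{p-1}=(\sqrt\ve\rho_k)^{\beta(p-1)}\ls1$. By \eqref{eqB}, \eqref{sc2} and $|f-1|\ls\ve r^2$,
\begin{equation}\label{Ej}
|E_j|\ls(\ve+\iota\rho_j^2)\theta_j+\delta_j^\gamma\ls e_j\delta_j^{-\beta}\rho_j^{\beta-\gamma-2}.
\end{equation}
So $\|E_j\|_{**}\ls e_j^{1-\beta/2}$. By concavity of $t\mapsto t^{p-1}$,
\[0\le W^p-\sum_{l\ge0}B_l^p=\sum_{l\ge0}B_l\big(W^{p-1}-B_l^{p-1}\big)\le\sum_{m\ne l}\min\big(B_mB_l^{p-1},B_m^{p-1}B_l\big).\]
Also $0\le a(u_0^{-q}-W^{-q})\ls\sum_{l\ge1}u_0^{p-1}\min(u_0,B_l)$, which obeys the same bound. Hence
\[|I|\ls\sum_{l=1}^kI_l,\qquad I_l=\sum_{0\le m<l}\min\big(\theta_m\theta_l^{p-1},\theta_m^{p-1}\theta_l\big).\]
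We bound the minimum by its first entry, by the geometric mean and by its second entry. Since $\theta_m\le\delta_m^{-\gamma}$ and $\sum_m\theta_m^{p-1}\ls r^{-2}$, this gives
\begin{equation}\label{Il}
I_l\ls\delta_{l-1}^{-\gamma}\theta_l^{p-1},\qquad I_l\ls e_l^{p/2}\rho_l^{-\gamma-2},\qquad I_l\ls r^{-2}\theta_l.
\end{equation}
The second bound gives $\|I_l\|_{**}\ls e_l^{(p-\beta)/2}$. Summing, $\|R\|_{**}\ls e_1^{(p-\beta)/2}=o(1)$.

\emph{Chains.} The bound on $\omega^2$ is the Cauchy-Schwarz inequality. With $H=h-c_6S_g-2fu_0$, \eqref{eqB} gives
\begin{equation}\label{R6}
R=\sum_l\big(HB_l+(1-f)B_l^2\big)-f\sum_{l\ne m}B_lB_m+O\big(\omega+\min(1,\omega')\big),
\end{equation}
where $1\le l,m\le k$. Each term is $O(\omega')$, by \eqref{chain}, \eqref{near} and $\omega\ls\omega'$.
\end{proof}

\begin{prop}\label{red}
Far enough in the sequence (for towers, simultaneously for all $k$), there are $\phi\in W^{2,n}(M)$ and numbers $c_{j,i}$, of class $C^1$ in the parameters, such that
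\begin{equation}\label{proj}
\mathcal E:=(\triangle_g+h)(W+\phi)-F(W+\phi)=\sum_{j,i}c_{j,i}B_j^{p-1}Z_{j,i},\qquad\int_MB_j^{p-1}Z_{j,i}\phi=0,
\end{equation}
and $\|\phi\|_*+\max|c_{j,i}|/\nu_j\ls\|R\|_{**}$. If all the $c_{j,i}$ vanish, then $W+\phi$ is a smooth positive solution of \eqref{EL} and $\int_M(W+\phi)^{2^*}\gtrsim k$.
\end{prop}

\begin{proof}
Let $A_j(K)=\{\delta_j/K\le\rho_k\le K\delta_j\}$ for towers, and $A_j(K)=\{\rho_j\le K\delta_j\}$ for chains. With sums over $1\le j\le k$, we have
\begin{equation}\label{wts}
\sum_j\nu_j\theta_j^p\ls\omega',\qquad\omega\sum_j\theta_j^{p-1}\ls
\begin{cases}\omega'&\text{in }M,\\(K^{-2}+o(1))\,\omega'&\text{outside }\bigcup_jA_j(K).\end{cases}
\end{equation}
For chains this follows from \eqref{near}. For towers, the $j$-th term on each left-hand side is $O\big(\min(\rho_k/\delta_j,\delta_j/\rho_k)^2\omega'\big)$.

We first show that if $L\phi=E+\sum c_{j,i}B_j^{p-1}Z_{j,i}$ and $\phi$ satisfies the orthogonality conditions in \eqref{proj}, then
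\begin{equation}\label{lin}
\|\phi\|_*+\max|c_{j,i}|/\nu_j\ls\|E\|_{**}.
\end{equation}
Otherwise, along a subsequence and for some choice of $k$ and of the parameters, the left-hand side equals $1$ and $\|E\|_{**}\to0$. Take any sequence of indices $j$, and let
\[\hat\phi(y)=\nu_j^{-1}\delta_j^\gamma\,\phi\big(\exp^g_{\xi_j}(\delta_jy)\big).\]
For towers, $|\hat\phi|\ls|y-\hat y|^{\beta-\gamma}$, where the point $\hat y=O(1)$ corresponds to $\xi_k$; if $j=k$, then $\hat\phi$ is also bounded. For chains, $\hat\phi$ is bounded, and $|\hat\phi|\ls(1+|y|)^{-2}+o(1)$ on compact sets.

We pass to a subsequence. The rescaled potential $\delta_j^2F'(W)$ tends to $pU^{p-1}$, so by elliptic estimates $\hat\phi$ tends to a solution of
\[\triangle\phi_\infty-pU^{p-1}\phi_\infty=\sum_i\bar c_iU^{p-1}U_i,\qquad\bar c_i=\lim c_{j,i}/\nu_j.\]
Both convergences are locally uniform in $\RR^n$, except at $\lim\hat y$ for towers with $j<k$. That singularity is removable since $\gamma-\beta<n-2$. As $\phi_\infty$ decays at infinity, iterating Green's formula gives $\phi_\infty=O(|y|^{2-n})$ and $\phi_\infty\in\dot H^1(\RR^n)$. Testing against $U_i$ gives $\bar c_i=0$. The orthogonality conditions pass to the limit by dominated convergence, so $\phi_\infty=0$.

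Since $j$ was arbitrary, $\max|c_{j,i}|/\nu_j\to0$, and $\phi/\omega\to0$ uniformly on $\bigcup_jA_j(K)$ for each $K$. By \eqref{holder}, $|F'(W)-F'(u_0)|\ls\sum_j\theta_j^{p-1}$. So \eqref{wts} gives $\|L_0\phi\|_{**}\ls K^{-2}+o(1)$. The maximum principle and \eqref{conv} give $\|\phi\|_*\ls\|L_0\phi\|_{**}$. For large $K$ this is a contradiction, and \eqref{lin} is proved. The linear problem for $(\phi,c_{j,i})$ is Fredholm of index zero, so it is uniquely solvable.

Now $\mathcal E=R+L\phi-N(\phi)$, so \eqref{proj} is the linear problem with $E=N(\phi)-R$. By \eqref{holder}, the Lipschitz constant of $N$ from the ball $\|\phi\|_*\le\varrho$ to the norm $\|\cdot\|_{**}$ is $O(\varrho^{p-1}\sup\omega^p/\omega')$. By Lemma \ref{lemR} it is $o(1)$ when $\varrho$ is a fixed multiple of the bound on $\|R\|_{**}$. The contraction principle gives $\phi$, and the implicit function theorem gives its regularity in the parameters.

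Finally, $W+\phi\gtrsim\delta_j^{-\gamma}$ on each of the disjoint annuli $2\delta_j\le d_g(\xi_j,\cdot)\le3\delta_j$. With Lemma \ref{trunc}, this proves the last statement.
\end{proof}

We define
\begin{equation}\label{Pi}
\Pi_{j,i}=\int_M\mathcal EZ_{j,i}=\int_MRZ_{j,i}+\int_M\big(\phi\,LZ_{j,i}-N(\phi)Z_{j,i}\big).
\end{equation}
By \eqref{ints} or \eqref{chain}, $\sum_{l\ne j}\int_M\theta_l^p\theta_j=o(1)$. Hence
\begin{equation}\label{gram}
\Pi_{j,i}=c_{j,i}\int U^{p-1}U_i^2+o\big(\max_{l,m}|c_{l,m}|\big).
\end{equation}
In particular, all the $c_{j,i}$ vanish if all the $\Pi_{j,i}$ do.

\section{Estimates for the reduced equations}\label{expansion}

In this section and the next one we consider towers. We write $W_j=W-B_j$ and $z_0=0$.

\begin{prop}\label{mainexp}
Let $C_0=\gamma\int U^p$ and $C_1=\frac1{2^*}\int U^{2^*}$. For $1\le j\le k$ and $1\le i\le n$,
\[\int_MRZ_{j,0}=C_0e_j\big(t_jU(z_{j-1})-t_*+o(1)\big),\qquad\int_MRZ_{j,i}=C_1e_j\big((Qz_j)_i+o(1)\big).\]
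\end{prop}

\begin{proof}
By \eqref{Ej} and \eqref{ints},
\[\sum_{l\ne j}\int_M|E_l|\theta_j\ls\sum_{1\le l<j}e_l\Big(\frac{\delta_j}{\delta_l}\Big)^\gamma+e_j\sum_{l>j}\Big(\frac{\delta_l}{\delta_j}\Big)^{2-\beta}=o(e_j).\]
Let $S_2$ be the quadratic Taylor polynomial of $S_{g_{\xi_j}}$ at $\xi_j$. At the point with coordinates $\delta_jy$, \eqref{eqB} and (T1) give, locally uniformly in $y$,
\[e_j^{-1}\delta_j^{\gamma+2}E_j=\bar h(\xi_\infty)U-\tfrac12Q(y+z_j,y+z_j)U^p+c_n\ve^{-1}\delta_j^2S_2(y)U+o(1).\]
By \eqref{Ej}, the product of the left-hand side with $U_i$ is $O\big((1+|y|)^{-n-\gamma+\beta}\big)$, which is integrable. By parity, \eqref{mts} and \eqref{cnc}, we get
\begin{equation}\label{self}
\begin{aligned}
\int_ME_jZ_{j,0}&=C_0e_j\big(-t_*+\kappa\ve^{-1}\delta_j^2+o(1)\big),\\
\int_ME_jZ_{j,i}&=C_1e_j\big((Qz_j)_i+o(1)\big).
\end{aligned}
\end{equation}

We turn to $I$. We use the second bound of \eqref{Il} for $l<j$ and the third one for $l>j$:
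\[\sum_{l\ne j}\int_MI_l\theta_j\ls\sum_{1\le l<j}e_l^{p/2}\Big(\frac{\delta_j}{\delta_l}\Big)^\gamma+\sum_{l>j}\Big(\frac{\delta_l}{\delta_j}\Big)^\gamma\ln\frac{\delta_j}{\delta_l}=o(e_j).\]
Here we used that $(\delta_{j+1}/\delta_j)^\gamma\ls e_j(\delta_{j+1}/\delta_j)^2$. Let $A=\{\delta_j/K\le r\le K\delta_j\}$. The first bound of \eqref{Il} gives $\int_{M\setminus A}I_j\theta_j\ls K^{-2}e_j$.

For fixed $K$, we have on $A$
\[\delta_j^\gamma W_j=e_j(b_j+o(1)),\qquad b_1=u_0(\xi_0)\delta_1^\gamma/e_1,\qquad b_j=t_jU(z_{j-1})\quad(j\ge2).\]
Indeed, the $B_l$ with $l>j$ contribute $O(e_{j+1})$, and those with $l<j-1$ contribute $o(e_j)$. For $j=1$ we also use $|\nabla u_0|\ls\mu^{-\gamma-1}$, which follows from (T2) and elliptic estimates. Since $au_0^{-q}+\sum_{l\ne j}B_l^p\ls W_j^p$, we obtain on $A$
\[\delta_j^{\gamma+2}I=e_j\big(pb_jU^{p-1}+o(1)\big).\]
Now $p\int U^{p-1}U_0=-C_0$ and $\int U^{p-1}U_i=0$. Letting $K\to+\infty$, we find
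\[\int_MIZ_{j,0}=-C_0e_j(b_j+o(1)),\qquad\int_MIZ_{j,i}=o(e_j).\]
Finally, $b_1+\kappa\ve^{-1}\delta_1^2=t_1$, and $\kappa\ve^{-1}\delta_j^2=o(1)$ for $j\ge2$. With \eqref{self}, this proves the proposition.
\end{proof}

\section{Error estimates}\label{error}

The remainder $\phi$ does not contribute to the reduced equations at leading order, at any level of the tower.

\begin{prop}\label{errexp}
For $1\le j\le k$ and $0\le i\le n$, we have $\Pi_{j,i}=\int_MRZ_{j,i}+o(e_j)$.
\end{prop}

\begin{proof}
Recall that $\|\phi\|_*=o(1)$. By \eqref{holder}, and since $W^{p-2}B_j\le B_j^{p-1}$ and $\beta>1$,
\[\int_M|N(\phi)Z_{j,i}|\ls\|\phi\|_*^2\int_M\theta_j^{p-1}\omega^2\ls\|\phi\|_*^2\,\ve^\beta\delta_j^2\int_0^{\mathrm{diam}\,M}r^{2\beta-3}dr=o(e_j).\]
By \eqref{Pi}, it remains to prove that $\int_M\omega|LZ_{j,i}|\ls e_j$. Both $W^{p-1}-B_j^{p-1}$ and $aW^{-q-1}$ are $O(W^{p-2}W_j)$. So \eqref{eqB} gives
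\[|LZ_{j,i}|\ls(\ve+\iota)\theta_j+\delta_j^\gamma+W^{p-2}W_jB_j.\]
Since $\beta>1$,
\[\int_M\theta_j\omega\ls\sqrt\ve\,\delta_j^\gamma\int_0^{\mathrm{diam}\,M}(\delta_j+r)^{\beta+1-\gamma}dr\ls\sqrt\ve\,(\delta_j^\gamma+\delta_j^3).\]
With \eqref{sc2}, this gives
\begin{equation}\label{easy}
\int_M\big((\ve+\iota)\theta_j+\delta_j^\gamma\big)\omega\ls e_j.
\end{equation}
The last term is handled by the following claim, which dictates the value of $\beta$.

\begin{claim}\label{omW}
We have $\omega\ls W$ in $M$ in cases \textup{(A)} and \textup{(B)}, and in $\{r\le\delta_1\}$ in case \textup{(C)}.
\end{claim}

\begin{proof}[Proof of Claim \ref{omW}]
Since $\omega\ls\rho_k^{-\gamma}$, the claim is clear where $r\le\delta_k$ or $r\gtrsim\mu$. In particular we may ignore the cut-off. If $\delta_l\le r\le\delta_{l-1}$ and $(\delta_l/\delta_{l-1})^\gamma\asymp e_l$, then
\[W\ge B_{l-1}+B_l\gtrsim\ve\delta_l^{2-\gamma}+\delta_l^\gamma r^{-2\gamma}\ge\big(\ve\delta_l^{2-\gamma}\big)^{\beta/2}\big(\delta_l^\gamma r^{-2\gamma}\big)^{1-\beta/2}=\ve^{\beta/2}r^{\beta-\gamma},\]
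because $\beta\gamma=\beta+\gamma$.
\end{proof}

Where $\omega\ls W$, we have $W^{p-2}W_jB_j\omega\ls B_j^pW_j+W_j^pB_j$. By \eqref{ints} and Minkowski's inequality,
\[\int_M\big(B_j^pW_j+W_j^pB_j\big)\ls\Big(\sum_{0\le l\le k,\ l\ne j}\min\Big(\frac{\delta_j}{\delta_l},\frac{\delta_l}{\delta_j}\Big)^{\gamma/p}\Big)^p\ls e_j.\]

There remains the region $r\ge\delta_1$ in case (C). There $1\ls W\ls1+\theta_1$ and $W_1\ls1+\theta_2$, with $\theta_2=0$ if $k=1$. Hence
\[W^{p-2}W_jB_j\ls\theta_j+\theta_1^{p-1}\theta_l,\qquad l=\max(j,2).\]
The first term is covered by \eqref{easy}, since $\iota=1$. For the second, $\omega\ls r^{-\gamma}$ gives
\[\int_{\{r\ge\delta_1\}}\theta_1^{p-1}\theta_l\,\omega\ls(\delta_l/\delta_1)^\gamma\ls e_l\le e_j.\qedhere\]
\end{proof}

\section{Conclusion of the proofs when $n\ge7$}\label{conclusion}

\begin{prop}\label{tower}
Under \textup{(T1)--(T3)}, all but finitely many equations of the sequence have unbounded volume.
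\end{prop}

\begin{proof}
On the compact convex set of parameters $(t_j,z_j)_{1\le j\le k}$, consider the continuous map
\[t_j\mapsto t_j-\frac{\Pi_{j,0}}{C_0e_jU(z_{j-1})},\qquad z_j\mapsto z_j-\frac{Q^{-1}(\Pi_{j,i})_{1\le i\le n}}{C_1e_j}.\]
By Propositions \ref{mainexp} and \ref{errexp}, its components are $t_*/U(z_{j-1})+o(1)$ and $o(1)$, uniformly in $k$. On the unit ball $\frac23\le U\le1$. So from some index on, and for every $k$, the map sends the set of parameters into itself. At a Brouwer fixed point all the $\Pi_{j,i}$ vanish. We conclude by \eqref{gram} and Proposition \ref{red}.
\end{proof}

The normalization $f(\xi_0)=1$ in (T1) is harmless. It is obtained by multiplying $u$ by a constant, which multiplies $f$ and $a$ by constants and preserves $\Phi$ and $L_0$.

\begin{proof}[Proof of Theorem \ref{Th2}]
Let $\xi_\infty$ be the given critical point. Fix a smooth function $D\asymp d_g(\xi_\infty,\cdot)^2$ and let $\varrho_\mu=(\mu^2+D)^{1/2}$. Let $K>1$, and let $a_\mu\ge0$ be smooth functions such that
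\begin{equation}\label{amu}
a_\mu\le K\varsigma^{q+1}\varrho_\mu^{-2n}\ \text{ in }M,\qquad a_\mu\ge K^{-1}\varsigma^{q+1}\varrho_\mu^{-2n}\ \text{ in }B(\xi_\infty,1/K).
\end{equation}
Here $\varsigma>0$ is a small constant, fixed below in terms of $K,g,h,f$. We claim that for small $\mu$ all data close to $(g,h,f,a_\mu)$ have unbounded volume.

If not, there are a sequence $\mu\to0$ and data without this property, as close as we wish to $(g,h,f,a_\mu)$. We may thus assume that their first three components converge to $(g,h,f)$, that they satisfy \eqref{amu} with $2K$ in place of $K$ in both inequalities, and that the perturbed $f$ has a critical point $\xi_0$ within distance $\mu$ of $\xi_\infty$. We now denote them by $(g,h,f,a)$. Then (T1) and (A) hold, with $\bar\Phi=\Phi(\xi_\infty)$.

To check (T2), let $(\triangle_g+h)w=\varrho_\mu^{-\gamma-2}$. By \eqref{conv}, $w\asymp\varrho_\mu^{-\gamma}$. Hence
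\[f(b\varsigma w)^p+a(b\varsigma w)^{-q}\le C\big((b\varsigma)^p+\varsigma b^{-q}\big)\varrho_\mu^{-\gamma-2}.\]
So $b\varsigma w$ is a supersolution if $b$ is fixed large and $\varsigma$ is small. Lemma \ref{base} gives a solution $u_0\le b\varsigma w$. In $B(\xi_\infty,1/K)$ we then have $au_0^{-q}\gtrsim\varsigma\varrho_\mu^{-\gamma-2}$, and Green's formula gives $u_0\gtrsim\varsigma\varrho_\mu^{-\gamma}$ in $M$. Moreover, with $C$ independent of $\varsigma$ and $\mu$,
\[F'(u_0)\le\big(C\varsigma^{p-1}-C^{-1}\mathbf 1_{B(\xi_\infty,1/K)}\big)\varrho_\mu^{-2}.\]
For small $\varsigma$ the right-hand side is negative in the ball and $O(\varsigma^{p-1})$ outside. So (T2) holds for a small fixed $\varsigma$. This contradicts Proposition \ref{tower} and proves the claim. The first statement of the theorem follows, with $a=\varsigma^{q+1}\varrho_\mu^{-2n}$.

Assume now \eqref{phys}. The equation $\mathrm{div}_g\mathcal L_gT=\pi\,d\psi$ is solvable if and only if $\pi$ is $L^2$-orthogonal to the finite-dimensional space
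\[\mathcal K_\psi=\{d\psi(Y):\ Y\text{ a conformal Killing field}\}.\]
We have $d\psi(\xi_\infty)=0$, so $|d\psi|\ls\varrho_\mu$. Since $\varrho_\mu^{1-n}$ is bounded in $L^1$, the orthogonal projection $\eta_\mu$ of $\varrho_\mu^{-n}$ onto $\mathcal K_\psi$ is bounded in $C^0$ as $\mu\to0$. Let
\[\pi=\varsigma^{(q+1)/2}\big(\varrho_\mu^{-n}-\eta_\mu\big).\]
The gradient of the Green's kernel of the elliptic operator $\mathrm{div}_g\mathcal L_g$ is $O(d_g^{1-n})$. Hence $|\mathcal L_gT|\ls\varsigma^{(q+1)/2}\varrho_\mu^{2-n}$. So for small $\mu$, both $\pi^2$ and $\pi^2+|\mathcal L_gT|^2$ satisfy \eqref{amu}, with $K$ independent of $\varsigma$ and $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1} when $n\ge7$]
There is $\psi_*$ such that $V(\psi_*)>0$ and $V'(\psi_*)\ne0$. Take $\tau=0$ and $\psi=\psi_*+\ve\vp$, where $\vp$ is a Morse function and $\ve>0$ is small. Then $f>0$, $\triangle_g+h$ is coercive, and $f$ has a non-degenerate maximum, at which $\Phi>0$. Theorem \ref{Th2} applies.
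\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
The union $M_0$ of $\{\mathrm{Weyl}_g\ne0\}$ and of the interior of $\{\mathrm{Weyl}_g=0\}$ is open and dense in $M$. Consider the set of all $\vp$ such that $V'(\psi_*)\vp$ has a non-degenerate local maximum $\xi_0\in M_0$. This set is open. It is dense, as one sees by composing a Morse function with a diffeomorphism close to the identity.

Fix such a $\vp$, and take any sequences $\ve\to0^+$ and $a\to a_*$ in $C^0$. After normalization, (T1) holds with $\bar h=0$ and $Q$ negative definite. The implicit function theorem gives solutions $u_0$ converging uniformly to the strictly stable one, so (T2) holds with $\mu=1$. We are in case (B) or (C), and Proposition \ref{tower} concludes the proof.
\end{proof}

\section{The six-dimensional case}\label{six}

We first prove Theorem \ref{Th4}. We normalize $f=1$ on $\Sigma$. The conformal change
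\[(g,\ u,\ h-c_6S_g,\ f,\ a)\mapsto\big(\vp g,\ u/\vp,\ (h-c_6S_g)/\vp,\ f,\ a/\vp^6\big)\]
preserves \eqref{EL}, the volume and strict stability. On $\Sigma$ it changes $\Theta$ into $\Theta/\vp$. We may therefore assume that $\Theta$ is a constant $\Theta_0>0$ on $\Sigma$, and that $\Gamma$ is a geodesic of $(\Sigma,g)$ of length $1$.

For a chain \eqref{chain}, with $\phi$ as in Proposition \ref{red}, the reduced energy is
\[\cJ=J(W+\phi),\qquad J(u)=\frac12\int_M\big(|\nabla u|^2+hu^2\big)-\int_M\int_0^uF(t)\,dt.\]
We let $G_j=\sum_{1\le l\le k,\,l\ne j}B_l$ and $C_2=\int_{\RR^6}U^2$. Then $\int U^3=C_2/10$ and $\int|y|^2U^3=18C_2/5$.

\begin{claim}\label{grad}
For large $k$, all the $c_{j,i}$ vanish at any critical point of $\cJ$. Moreover,
\begin{align*}
\frac{\partial\cJ}{\partial(\delta_j^2)}&=\frac{C_2}2(\Theta-2G_j)(\xi_j)+O(k^{-2}\ln k),\\
\nabla_{\xi_j}\cJ&=\frac{C_2}2\nabla\Big(\delta_j^2(\Theta-2G_j)-\frac f{15}\Big)(\xi_j)+O(k^{-5}\ln k).
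\end{align*}
\end{claim}

\begin{proof}[Proof of Claim \ref{grad}]
We have $|\phi|\ls\omega\ls1$ and $\bar c:=\max|c_{l,m}|\ls k^{-4}$. Let $D_0=\delta_j\partial_{\delta_j}$, and let $D_i$ be $\delta_j$ times the derivative in $\xi_j$ along the $i$-th vector of the frame. Since $\nabla\Lambda_\xi(\xi)=0$, the smooth functions $\Lambda_\xi(x)-1$ and $d_{g_\xi}(\xi,x)^2-d_g(\xi,x)^2$ vanish on the diagonal to orders two and four. Hence $D_iB_j=-Z_{j,i}+O(\delta_j\rho_j\theta_j)$. Differentiating the orthogonality conditions gives
\[\int_M\mathcal ED_i\phi=-\sum_mc_{j,m}\int_M\phi\,D_i(B_jZ_{j,m})=O\Big(\bar c\int_M\theta_j^2\Big).\]
Both $\int_M\theta_j^2$ and $\sum_l\int_M\theta_l^2\delta_j\rho_j\theta_j$ are $O(k^{-4})$. Therefore
\begin{equation}\label{DJ}
D_i\cJ=\int_M\mathcal E\,(D_iB_j+D_i\phi)=-\Pi_{j,i}+O(k^{-4}\bar c).
\end{equation}
With \eqref{gram}, this proves the first statement.

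To compute $\Pi_{j,i}$, let $\Omega=\{|y|<c/k\}$ in the coordinates at $\xi_j$, with $c$ small. On $\Omega$ we have $|\nabla^mG_j|\ls k^m$ for $0\le m\le3$. Call a function $E$ \emph{negligible} if $|E|\ls1$ in $\Omega$ and $|E|\ls\omega'$ outside $\Omega$. For $s=4,5$,
\[\int_\Omega\rho_j^{-s}\ls k^{s-6},\qquad\int_{M\setminus\Omega}\omega'\rho_j^{-s}\ls k^{-4}\Big(k^{s-2}+\sum_{l\ne j}d_g(\xi_j,\xi_l)^{2-s}\Big)\ls k^{s-6}.\]
So a negligible $E$ satisfies $\int_M|E|\theta_{j,0}\ls k^{-6}$, and $\int_M|E|\theta_{j,i}\ls k^{-7}$ for $i\ge1$.

By \eqref{eqB}, $|LZ_{j,i}|\ls(1+G_j)\theta_{j,i}$. The functions $(1+G_j)\phi$ and $N(\phi)$ are negligible. By \eqref{R6}, $R$ differs by a negligible function from
\[\mathbf 1_\Omega\big((H-2G_j)B_j+(1-f)B_j^2\big).\]
We integrate these two terms against $Z_{j,i}$ in the coordinates $y$, using $dv_g=\Lambda_{\xi_j}^{-3}dv_{g_{\xi_j}}$ and \eqref{cnc}.

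In the first term we expand $\Lambda_{\xi_j}^{-1}(H-2G_j)$ at $0$. We expand to order one, with remainder $O(k^2|y|^2)$, if $i=0$, and to order two, with remainder $O(k^3|y|^3)$, if $i\ge1$. By parity only one term survives in each case:
\begin{align*}
\int_\Omega(H-2G_j)B_jZ_{j,0}&=-C_2\delta_j^2(H-2G_j)(\xi_j)+O(k^{-6}\ln k),\\
\int_\Omega(H-2G_j)B_jZ_{j,i}&=-\tfrac12C_2\delta_j^3\,\partial_i(H-2G_j)(\xi_j)+O(k^{-7}\ln k).
\end{align*}
In the second term we expand $f$ to order three. We have $\triangle_g=\triangle+O(|y|^2)\partial^2+O(|y|)\partial$ and $|\nabla f(\xi_j)|\ls k^{-2}$. So $\triangle f$ and $\triangle_gf$ agree at $\xi_j$, and their gradients there differ by $O(k^{-2})$. We obtain
\begin{align*}
\int_\Omega(1-f)B_j^2Z_{j,0}&=-\tfrac15C_2\delta_j^2\triangle_gf(\xi_j)+O(k^{-8}),\\
\int_\Omega(1-f)B_j^2Z_{j,i}&=\tfrac1{30}C_2\delta_j\,\partial_if(\xi_j)-\tfrac1{10}C_2\delta_j^3\,\partial_i\triangle_gf(\xi_j)+O(k^{-8}).
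\end{align*}
Finally, $H+\frac15\triangle_gf-\Theta$ and its gradient are $O(k^{-2})$ at $\xi_j$. The claim now follows from \eqref{Pi} and \eqref{DJ}.
\end{proof}

We next parametrize the chains. Let $\bp=(s,y)$ be Fermi coordinates in $\Sigma$ along $\Gamma$, with respect to a parallel frame, where $s\in\RR$. In these coordinates the metric $\mathsf g$ of $\Sigma$ satisfies
\begin{equation}\label{fermi}
\mathsf g=ds^2+|dy|^2+O(|y|^2),\qquad\mathsf g_{ss}=1-\mathcal R_s(y,y)+O(|y|^3),
\end{equation}
and the Jacobi equation is $y''+\mathcal R_sy=0$. Choose an orthonormal frame of the normal bundle of $\Sigma$ by parallel transport along $\Gamma$ and then along the rays in $y$. The normal exponential map gives coordinates $\Xi(\bp,\bn)$ near $\Gamma$ in $M$, in which $g=\mathsf g+|d\bn|^2+O(|\bn|)$. There are orthogonal matrices $O_1,O_2$ such that $\Xi(s+1,O_1y,O_2\bn)=\Xi(s,y,\bn)$.

The parameters are a number $s_*\in\RR$ and sequences $X=(x_j,w_j,v_j)_{j\in\mathbb Z}$ and $z=(z_j)_{j\in\mathbb Z}$, with
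\[(x_{j+k},w_{j+k},v_{j+k},z_{j+k})=(x_j,w_j,O_1v_j,O_2z_j),\qquad\sum_{j=1}^kw_j=0.\]
Let $\zeta=\sum_{m\ge1}m^{-4}$ and $\lambda=\Theta_0/(2304\,\zeta)$. We set
\[\delta_j^2=\lambda k^{-4}(1+x_j),\qquad\bp_j=\Big(s_*+\frac{j+w_j}k,\ \frac{v_j}k\Big),\qquad\xi_j=\Xi(\bp_j,k^{-2}z_j).\]
Locally, $(s_*,X,z)$ are coordinates on the space of all $(\delta_j,\xi_j)_{1\le j\le k}$. The configuration is unchanged by
\begin{equation}\label{deck}
(s_*,v,z)\mapsto(s_*+1,O_1v,O_2z).
\end{equation}
We use the Euclidean norms $|z|^2=\sum_{j=1}^k|z_j|^2$ and
\[|X|^2=\sum_{j=1}^k\big(x_j^2+|w_{j+1}-w_j|^2+|v_{j+1}-v_j|^2+k^{-2}|v_j|^2\big).\]
Gradients in $X$ refer to this norm. By the Cauchy-Schwarz inequality,
\begin{equation}\label{sup}
\max_j\big(|w_j|+|v_j|\big)\ls\sqrt k\,|X|.
\end{equation}
Since $\Gamma$ is embedded, \eqref{chain} holds uniformly for $|X|\le\frac12$ and $|z|\le1$. On this set we compare $\hat\cJ=k^4\cJ/(576\,C_2\lambda^2)$ with
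\[\mathcal M(s_*,X)=\sum_{j=1}^k\Big(2\zeta x_j-\sum_{m\ge1}\frac{(1+x_j)(1+x_{j+m})}{k^4\,\ell(\bp_j,\bp_{j+m})^4}\Big),\]
where $\ell(\bp,\bp')^2=\mathsf g_{(\bp+\bp')/2}(\bp'-\bp,\bp'-\bp)$.

\begin{claim}\label{model}
As $k\to+\infty$, $|\nabla_X\hat\cJ-\nabla_X\mathcal M|=o(1)$ and $z\cdot\nabla_z\hat\cJ\ge c|z|^2-o(1)$ uniformly, for some $c>0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{model}]
Let $0<|l-j|\le k/2$ and $\bb=\bp_l-\bp_j$. Then $|\bb|\asymp|l-j|/k$, so $\delta_l$ and the coordinates $\bn$ of $\xi_j,\xi_l$ are $O(|\bb|^2)$. In any chart, $d_g^2$ agrees with the squared length computed with the metric at the midpoint, up to a smooth function vanishing to order four on the diagonal. So for small $|\bb|$,
\[d_g(\xi_j,\xi_l)^2=\ell(\bp_j,\bp_l)^2+O(|\bb|^4),\]
and the derivative of the remainder in $\bp_j$ is $O(|\bb|^3)$. Since $U(y)=576\,(24+|y|^2)^{-2}$, we get
\[B_l(\xi_j)=576\,\delta_l^2\big(\ell(\bp_j,\bp_l)^{-4}+O(|\bb|^{-2})\big),\]
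and the derivative of this remainder in $\bp_j$ is $O(|\bb|^{-3})$. These last two estimates are trivial when $|\bb|\gtrsim1$.

At $\xi_j$ we also have $|\Theta-\Theta_0|+|\partial_{\bp}\Theta|\ls k^{-2}$ and $|\partial_{\bp}f|\ls k^{-4}|z_j|^2$. The terms of $\mathcal M$ with $m\ge k/2$ contribute $O(k^{-3})$ to each partial derivative. We sum over $l$ and use Claim \ref{grad}. Treating the $w_j$ as independent variables, we find
\[|\partial_{x_j}(\hat\cJ-\mathcal M)|\ls\frac{\ln k}{k^2},\qquad|\partial_{(w_j,v_j)}(\hat\cJ-\mathcal M)|\ls\frac{\ln k}{k^2}+\frac{|z_j|^2}k.\]
By \eqref{sup}, it follows that $|\nabla_X(\hat\cJ-\mathcal M)|\ls k^{-1/2}\ln k$.

Finally, $-z_j\cdot\partial_{\bn}f(\xi_j)\gtrsim k^{-2}|z_j|^2$ and $|\nabla G_j(\xi_j)|\ls k$. So Claim \ref{grad} gives $z_j\cdot\partial_{z_j}\hat\cJ\ge c|z_j|^2-C|z_j|/k$. We sum over $j$ and use $\sum_j|z_j|\le\sqrt k$.
\end{proof}

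\begin{claim}\label{hess}
We have $\nabla_X\mathcal M=AX+O(|X|^2)$, where $A=A(s_*)$ is symmetric and $\|A^{-1}\|\ls1$, uniformly in $s_*$ and in large $k$.
\end{claim}

\begin{proof}[Proof of Claim \ref{hess}]
The term $(j,m)$ of $\mathcal M$ is $m^{-4}$ times a smooth function, with uniformly bounded derivatives, of
\[x_j,\quad x_{j+m},\quad\dot w=\frac{w_{j+m}-w_j}m,\quad\dot v=\frac{v_{j+m}-v_j}m,\quad\bar w=\frac{w_j+w_{j+m}}{2k},\quad\bar v=\frac{v_j+v_{j+m}}{2k}.\]
Each of these has $\ell^2$-norm $O(|X|)$ over $1\le j\le k$, uniformly in $m$. Hence the third differential of $\mathcal M$ in $X$ is uniformly bounded. By \eqref{fermi}, the linear part of $\mathcal M$ at $X=0$ vanishes, and its quadratic part is $\mathcal Q_1(x,w)+\mathcal Q_2(v)$, where
\begin{align*}
\mathcal Q_1&=-\sum_{j=1}^k\sum_{m\ge1}m^{-4}\big(x_jx_{j+m}-4(x_j+x_{j+m})\dot w+10\dot w^2\big),\\
\mathcal Q_2&=2\sum_{j=1}^k\sum_{m\ge1}m^{-4}\big(|\dot v|^2-\mathcal R_{s_*+(j+m/2)/k}(\bar v,\bar v)\big).
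\end{align*}

\emph{The form $\mathcal Q_1$.} We use the discrete Fourier transform; in this paragraph $\pi$ denotes the number. The constant mode involves only $x$, and has coefficient $-\zeta$. On the mode $e^{ij\vartheta}$ with $0<\vartheta<2\pi$, the matrix of $-\mathcal Q_1$ in an orthonormal basis is
\[\begin{pmatrix}P''&-4iP'/\alpha\\4iP'/\alpha&20P/\alpha^2\end{pmatrix},\qquad P(\vartheta)=\sum_{m\ge1}\frac{1-\cos m\vartheta}{m^6},\quad\alpha=2\sin\frac\vartheta2.\]
The Fourier series of the sixth Bernoulli polynomial gives
\[P=\frac{\pi^6}{45}\,b^2(1+2b),\qquad b=\frac\vartheta{2\pi}\Big(1-\frac\vartheta{2\pi}\Big)\asymp\alpha.\]
So the entries of the matrix are bounded. The factors $b_1=b_2=b$ and $b_3=1+2b$ are positive and concave, and $((\ln P)')^2\le3\sum_i(b_i'/b_i)^2$. Hence
\begin{align*}
20PP''-16P'^2&=P^2\big(20(\ln P)''+4((\ln P)')^2\big)\\
&\le P^2\sum_{i=1}^3\Big(20\frac{b_i''}{b_i}-8\frac{b_i'^2}{b_i^2}\Big)\le-c\,b^2.
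\end{align*}
The determinant is therefore bounded away from $0$, and the inverse is uniformly bounded.

\emph{The form $\mathcal Q_2$.} Suppose that, along a sequence $k\to+\infty$, we have $|(0,0,v)|=1$ and $\mathcal Q_2(v,\cdot)\to0$ in the dual norm. Let $y_k$ be the piecewise affine function with $y_k(s_*+j/k)=v_j/\sqrt k$. It is bounded in $H^1_{loc}(\RR)$. So a subsequence converges uniformly to some $y$ with $y(s+1)=O_1y(s)$.

Test against $\tilde v_j=\sqrt k\,\tilde y(s_*+j/k)$, where $\tilde y$ is smooth and has the same periodicity. Summation by parts in $j$ and dominated convergence in $m$ give
\[2\zeta\int_0^1\big(y\cdot\tilde y''+\mathcal R_s(y,\tilde y)\big)ds=0.\]
Thus $y$ is a periodic normal Jacobi field, and $y=0$. It follows that $k^{-2}\sum_{j=1}^k|v_j|^2\to0$. Then $\mathcal Q_2(v)\ge2-o(1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th4}]
Write $X=X^++X^-$ along the positive and negative spectral subspaces of $A(s_*)$. These depend smoothly on $s_*$ and are compatible with \eqref{deck}. Let
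\[\mathcal B=\big\{(s_*,X,z):\ |X^+|^2+|z|^2\le\eta^2,\ |X^-|\le\eta\big\}.\]
Let $\partial^+$ and $\partial^-$ be the faces on which the first and the second inequality, respectively, is an equality. Consider the vector fields $Y^+=(0,X^+,z)$ and $Y^-=(0,X^-,0)$. By Claims \ref{model} and \ref{hess}, if $\eta$ is fixed small and $k$ is large, then
\[\pm\,d\hat\cJ(Y^\pm)\ge c\eta^2-C\eta^3-o(1)>0\quad\text{on }\partial^\pm.\]

Suppose that $\hat\cJ$ has no critical point in $\mathcal B$. We look for a vector field $Y$ with $d\hat\cJ(Y)<0$ in $\mathcal B$, which points strictly inward across $\partial^+$ and strictly outward across $\partial^-$. These conditions are open and convex. They can be met at each point: take $-Y^+$ on $\partial^+$, $Y^-$ on $\partial^-$, and $Y^--Y^+$ on the corner. A partition of unity thus gives such a smooth field, invariant under \eqref{deck}.

The quotient of $\mathcal B$ by \eqref{deck} is compact. So every orbit of $Y$ leaves $\mathcal B$ in finite time, and it does so transversally through $\partial^-$. The exit point defines a retraction of $\mathcal B$ onto $\partial^-$. This is impossible, because the pair $(\mathcal B,\partial^-)$ is homeomorphic to $(\RR\times D^+\times D^-,\ \RR\times D^+\times\partial D^-)$, where $D^\pm$ are closed balls.

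Hence $\cJ$ has a critical point for every large $k$. Claim \ref{grad} and Proposition \ref{red} conclude the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1} when $n=6$]
Let $V(\psi_*)>0$, $V'(\psi_*)=0$ and $V''(\psi_*)<0$. Choose $\tau$ so that
\[0<2V(\psi_*)-\tfrac56\tau^2<-2V''(\psi_*).\]
Suppose that $\psi=\psi_*$ and $d\psi\ne0$ on a closed hypersurface $\Sigma$. Then $\Sigma$ consists of critical points of $f$, the normal Hessian of $f$ is negative, and
\begin{equation}\label{Phi6}
\Phi=\frac15\Big(\frac{-2V''(\psi_*)}{2V(\psi_*)-\frac56\tau^2}-1\Big)|\nabla\psi|^2>0\quad\text{on }\Sigma.
\end{equation}

Let $\Sigma$ be the boundary of a small ball, and let $\Gamma\subset\Sigma$ be an embedded circle. Choose $b\in C^\infty(\Sigma)$ vanishing on $\Gamma$, whose gradient along $\Gamma$ is the geodesic curvature vector of $\Gamma$. Then $\Gamma$ is a geodesic of $(\Sigma,e^{2b}g)$. After adding to $b$ a large multiple of $d(\cdot,\Gamma)^2$ near $\Gamma$, the index form of $\Gamma$ is positive definite on normal fields. Take $\vp\in C^\infty(M)$ with $\vp=0$ and $|\nabla\vp|=e^b$ on $\Sigma$. Let $\psi=\psi_*+\ve\vp$, with $\ve>0$ so small that $f>0$ and $\triangle_g+h$ is coercive. By \eqref{Phi6}, $\Gamma$ is a non-degenerate closed geodesic of $(\Sigma,\Phi g)$.

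Let $\pi_1\not\equiv0$ be orthogonal to $\mathcal K_\psi$, and let $\pi=\varsigma^{5/2}\pi_1$. For both choices of $a$, Lemma \ref{base} gives a strictly stable solution $u_0$, and $\Theta\to\Phi$ in $C^\infty$ as $\varsigma\to0$. An embedded non-degenerate closed geodesic persists under small perturbations of the metric. So Theorem \ref{Th4} applies for a small fixed $\varsigma$.

Now perturb $(g,V,\psi,\tau,a)$ in $C^\infty$. By the implicit function theorem, the following persist and move continuously: the non-degenerate maximum $\psi_*$ of $V$, the regular level hypersurface $\Sigma$, the solution $u_0$, and the geodesic of $(\Sigma,\Theta g)$. Theorem \ref{Th4} therefore applies to all nearby data.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Finite sums of eigenfunctions of $\triangle_g$ are dense in $C^\infty(M)$. If $g$ is analytic, they are analytic, and so are the conformal Killing fields. Hence, if $\psi$ is also analytic, analytic functions are dense among the smooth functions orthogonal to $\mathcal K_\psi$.

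For $n\ge7$, take the Morse function $\vp$ in the proof of Theorem \ref{Th1} to be such a finite sum. In the analytic case, persistence allows us to replace $\pi$ by an analytic function orthogonal to $\mathcal K_\psi$.

For $n=6$, let $V(\psi_*)>0$, $V'(\psi_*)\ne0$ and $\tau=0$. Let $G:M\to\RR^5$ be a submersion at some point, with components that are finite sums of eigenfunctions. By Sard's theorem, after adding a constant we may assume that $0$ is an attained regular value of $G$. Let
\[\psi=\psi_*-\ve V'(\psi_*)|G|^2,\]
with $\ve>0$ small, and let $\Sigma$ be a component of $G^{-1}(0)$. This is a closed curve of maxima of $f$, non-degenerate in the normal directions, on which $\Phi=\triangle_gf/(5f)>0$. Take $\pi=\varsigma^{5/2}\pi_1$ as above, with $\pi_1$ analytic if $g$ is. For small $\varsigma$, Lemma \ref{base} gives $\Theta>0$ on $\Sigma$, and Theorem \ref{Th4} applies.
\end{proof}

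\end{document}
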